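\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the dichotomies for spheres]{A short proof of Koszmider's dichotomies for nonseparable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must a unit sphere either contain uncountably many points at mutual distances greater than $r$, or split into countably many pieces of diameter at most $r$? Koszmider proved that it must, with at most one exceptional $r$, for analytic subspaces of $\ell_\infty$ and for $c_0(\kappa)$, $\ell_p(\kappa)$ and $L_p(\{0,1\}^\kappa)$ with $\kappa\leq 2^\omega$. We give a short self-contained proof. The sequence spaces are handled by sorting vectors according to their signs, and the spaces $L_p$ are reduced to Hilbert space. The reduction also identifies the critical distance for $L_p$ as $\max(2^{1/p},2^{1-1/p})$. We include a proof of the companion theorem under {\sf OCA}$+${\sf MA}.
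\end{abstract}

\maketitle

\section{Introduction and the main concepts}

All Banach spaces are real and nonzero, and $S_\X$ is the unit sphere of $\X$.

\begin{definition}
Let $r>0$. A subset $M$ of a Banach space is
\begin{enumerate}
\item $(r+)$-separated if all distances between its distinct points exceed $r$;
\item $r$-separated if all these distances are at least $r$;
\item $r$-small if it is covered by countably many sets of diameter at most $r$.
\end{enumerate}
\end{definition}

An $r$-small set has no uncountable $(r+)$-separated subset. Erd\H os and Preiss \cite{ep} showed that the sphere of $\ell_2(2^\omega)$ is $r$-small for all $r>\sqrt2$, so for this sphere the converse holds whenever $r\neq\sqrt2$. Koszmider \cite{k} studied the converse in general and introduced the following terms.

\begin{definition}
A sphere $S_\X$ is dichotomous if, for each $r\in(0,2]$, it is $r$-small or has an uncountable $(r+)$-separated subset. It is almost dichotomous if this fails for at most one $r$.
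\end{definition}

Our aim is a simpler proof of his main {\sf ZFC} theorem.

\begin{theorem}[{\cite[Theorem 3]{k}}]\label{main}
Let $\omega_1\leq\kappa\leq2^\omega$.
\begin{enumerate}
\item If $\X$ is isometric to a subspace of $\ell_\infty$ that is analytic in $\R^\N$, then $S_\X$ is dichotomous.
\item The spheres of $c_0(\kappa)$, $\ell_1(\kappa)$ and $L_1(\{0,1\}^\kappa)$ are dichotomous.
\item For $1<p<\infty$ the spheres of $\ell_p(\kappa)$ and $L_p(\{0,1\}^\kappa)$ are almost dichotomous.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions \ref{analytic}, \ref{sequences} and \ref{Lp}.
\end{proof}

We also prove its companion, so that both dichotomy theorems of \cite{k} are covered.

\begin{theorem}[{\cite[Theorem 4]{k}}]\label{companion}
Assume {\sf OCA}$+${\sf MA}.
\begin{enumerate}
\item If the dual ball of $\X$ is weak$^*$ separable, that is, if $\X$ embeds isometrically in $\ell_\infty$, then $S_\X$ is dichotomous.
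\item If $K$ is locally compact Hausdorff and has weight less than $2^\omega$, then $S_{C_0(K)}$ is dichotomous.
\item The Shelah--Wark spaces of any coloring $c:[\omega_1]^2\to\{0,1\}$, defined in Section \ref{sec-sw}, have almost dichotomous spheres.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions \ref{oca}, \ref{C0} and \ref{sw}. The last one applies because {\sf OCA} implies $\omega_1<2^\omega$ (\cite{t}).
\end{proof}

Three comments explain what is simplified and what is borrowed.

The first concerns the main change, which is that $L_p$ needs no combinatorial argument of its own. In \cite[Section 4.3]{k}, functions of finitely many coordinates are coded by their values and by enumerations of those coordinates. The codes are matched by the Hewitt--Marczewski--Pondiczery theorem, and the critical distance appears as an undetermined supremum over intersection patterns of finite sets. We instead pull back a covering of the Hilbert sphere along the classical maps of Mazur \cite{m} and Schoenberg \cite{s}. This takes two scalar estimates, both proved below. It also gives the value of the supremum, which agrees with the classical Kottman constant of $L_p[0,1]$ (see \cite{ww}, and \cite{drss} for uncountable versions of that constant).

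Second, the covering of the Hilbert sphere, and those of all the sequence spaces, come from the single Lemma \ref{signs}. It descends from the method of \cite{ep} as used in \cite{k}, where two vectors in one piece have equal values on their common support. Equal signs are enough, and signs can be prescribed by a polynomial, as in the folklore proof that $\R^\R$ is separable. For Theorem \ref{main} (1) we claim no new idea. It is deduced in \cite{k} from Feng's theorem \cite{f}, and we write out the standard Cantor scheme behind that theorem in place of quoting it.

Third, the proof of Theorem \ref{companion} (2) in \cite{k} uses the theorem of Kania and Kochanek \cite{kk} on $(1+)$-separated sets in $C(K)$. Lemma \ref{one} removes this dependence. Its functions with negative tails, and the way Martin's axiom enters Proposition \ref{C0}, are adapted from \cite{k-equi,k}. Case (a) of Proposition \ref{sw} is the argument of Koszmider and Ryduchowski \cite{kr}; see also \cite{bmr}. Case (b) is needed only for colorings with an uncountable monochromatic set, which the proof in \cite{k} excludes.

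Section 2 contains the preliminaries. Sections 3, 4 and 5 treat, in turn, subspaces of $\ell_\infty$, sequence spaces and $L_p$, and spaces of continuous functions. Theorem \ref{main} uses only Section 2.1, Proposition \ref{analytic}, and Sections 4.1 and 4.2.

\section{Preliminaries}

\subsection{Notation and terminology}
We write $c_{00}(\Gamma)$ for the finitely supported real functions on $\Gamma$, and $e_\alpha$ for the unit vectors. The cube $\{0,1\}^\kappa$ carries the usual product probability measure. We use two basic facts about analytic sets (\cite{kechris}): a nonempty one is a continuous image of $\N^\N$, and the intersection of an analytic set with a Borel set is analytic.

Replacing each member of a cover by its $\varepsilon/2$-neighborhood shows that
\begin{equation}\label{closure}
\text{the closure of an $r$-small set is $(r+\varepsilon)$-small for every $\varepsilon>0$.}
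\end{equation}
We say that a sphere has \emph{threshold} $s$ if it is $r$-small for all $r>s$ and has an uncountable $(r+)$-separated subset for all $0<r<s$. Such a sphere is almost dichotomous. It is dichotomous if it has an uncountable $(s+)$-separated subset, and also if $s=2$, because every sphere is $2$-small.

\subsection{The axioms}
This subsection serves only Theorem \ref{companion}. A set of vertices of a graph is a \emph{clique} if any two of its points are adjacent, and is \emph{independent} if no two are. The axiom {\sf OCA} (\cite{t}) concerns graphs on a separable metrizable space $M$ whose adjacency relation is open in $M\times M$. It says that such a graph has an uncountable clique or is covered by countably many independent sets. As in \cite{k}, we use {\sf MA} through its standard consequence that c.c.c.\ partial orders of size less than $2^\omega$ are $\sigma$-centered (\cite{w}).

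\begin{lemma}\label{ma}
Assume {\sf MA}. A graph with fewer than $2^\omega$ vertices has either
\begin{enumerate}
\item[(a)] an uncountable family of nonempty finite independent sets, no two of which have an independent union, or
\item[(b)] independent sets $I_n$, $n\in\N$, such that each finite independent set lies in some $I_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the finite independent sets by reverse inclusion. An uncountable antichain gives (a). If there is none, the order splits into countably many centered families, and their unions give (b).
\end{proof}

\section{The spheres of subspaces of $\ell_\infty$}

In this section $\ell_\infty$ has the topology inherited from $\R^\N$. The relation $\|x-y\|>r$ is open, since it is witnessed by a single coordinate.

\begin{proposition}\label{analytic}
If a subspace $\X$ of $\ell_\infty$ is analytic, then $S_\X$ is dichotomous.
\end{proposition}
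\begin{proof}
The norm is a Borel function, so $S_\X$ is analytic. Fix a continuous surjection $f:\N^\N\to S_\X$ and suppose that $S_\X$ is not $r$-small. Let $U$ be the union of those sets of the usual countable base of $\N^\N$ that have $r$-small images. Then $f[U]$ is $r$-small, so $F=\N^\N\setminus U$ is nonempty.

Let $V$ be an open set meeting $F$. The set $f[V\cap F]$ is not $r$-small, for otherwise $f[V]$ would be $r$-small and $V\subseteq U$. So $\|f(a)-f(b)\|>r$ for some $a,b\in V\cap F$. Hence $a,b$ have arbitrarily small clopen neighborhoods $V_0,V_1\subseteq V$ such that all distances between points of $f[V_0]$ and points of $f[V_1]$ exceed $r$.

Both $V_0$ and $V_1$ meet $F$, so we can iterate this splitting, starting from $\N^\N$ and letting the diameters tend to $0$. Each branch of the resulting binary tree shrinks to a point. The images of these $2^\omega$ points are $(r+)$-separated.
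\end{proof}

\begin{proposition}\label{oca}
Assume {\sf OCA}. If the dual ball of $\X$ is weak$^*$ separable, then $S_\X$ is dichotomous.
\end{proposition}
\begin{proof}
A weak$^*$ dense sequence $(x_n^*)$ in the dual ball gives an isometric embedding $x\mapsto(x_n^*(x))_n$ into $\ell_\infty$. As in \cite{k}, apply {\sf OCA} to the relation $\|x-y\|>r$ on the image of $S_\X$.
\end{proof}

\section{The spheres of sequence spaces and of $L_p$ spaces}

\subsection{The spheres of $\ell_p(\kappa)$ and $c_0(\kappa)$}

\begin{lemma}\label{signs}
If $|\Gamma|\leq2^\omega$, then $c_{00}(\Gamma)$ is covered by countably many sets, called orthants, such that any $x,y$ in one orthant satisfy $|x-y|\leq\max(|x|,|y|)$ pointwise.
\end{lemma}
\begin{proof}
We may assume that $\Gamma\subseteq\R$. For each polynomial $P$ with rational coefficients let
\[
O_P=\{x\in c_{00}(\Gamma): x(t)P(t)>0\text{ whenever }x(t)\neq0\}.
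\]
Every $x$ lies in some $O_P$: interpolate $x$ on its support and perturb the coefficients. Two members of $O_P$ never have opposite signs at a point, which gives the inequality.
\end{proof}

\begin{proposition}\label{sequences}
Let $\omega_1\leq\kappa\leq2^\omega$ and $1\leq p<\infty$. The sphere of $\ell_p(\kappa)$ has threshold $2^{1/p}$. The sphere of $c_0(\kappa)$ has threshold $1$ and contains an uncountable $(1+)$-separated set.
\end{proposition}
\begin{proof}
Two norm one vectors in the same orthant satisfy $\|x-y\|^p\leq\|x\|^p+\|y\|^p=2$ in $\ell_p(\kappa)$, and $\|x-y\|\leq1$ in $c_0(\kappa)$. Finitely supported vectors are dense in both spheres, so \eqref{closure} gives the required coverings.

In $\ell_p(\kappa)$ the vectors $e_\alpha$ are $2^{1/p}$-separated. In $c_0(\kappa)$ we use a well-known example. For $\alpha<\omega_1$ choose $x_\alpha$ of norm one with $x_\alpha(\alpha)=1$ and with negative values at the countably many $\beta<\alpha$. Then $(x_\beta-x_\alpha)(\beta)>1$ for $\beta<\alpha$.
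\end{proof}

\subsection{The spheres of $L_p(\{0,1\}^\kappa)$}

\begin{lemma}[cf.\ \cite{m,s}]\label{hilbert}
Let $\mu$ be a probability measure and $1\leq p<\infty$. There is a map $\Phi$ from $S_{L_p(\mu)}$ into the unit sphere of a Hilbert space such that
\[
\|x-y\|_p^p\leq\max(1,2^{p-2})\,\|\Phi x-\Phi y\|^2 .
\]
\end{lemma}
\begin{proof}
For $p\geq2$ put $q=p/2$ and $\phi(a)=\sgn(a)|a|^q$. Then
\[
|a-b|^q\leq2^{q-1}|\phi(a)-\phi(b)|,
\]
by superadditivity of $t^q$ if $ab\geq0$, and by its convexity if $ab<0$. Squaring and integrating shows that $\Phi x=\phi\circ x\in L_2(\mu)$ works.

For $p<2$ the integral $C=\int_\R|e^{iu}-1|^2|u|^{-1-p}\,du$ is finite and positive. Let $d\nu=C^{-1}|u|^{-1-p}\,du$. Rescaling $u$ gives
\[
\int_\R|e^{iua}-e^{iub}|^2\,d\nu(u)=|a-b|^p .
\]
Put $(\Phi x)(t,u)=e^{iux(t)}-1$ in the complex space $L_2(\mu\times\nu)$, regarded as a real Hilbert space. Integrating the last identity with respect to $\mu$ gives $\|\Phi x\|^2=\|x\|_p^p$ and $\|\Phi x-\Phi y\|^2=\|x-y\|_p^p$.
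\end{proof}

\begin{proposition}\label{Lp}
Let $\omega_1\leq\kappa\leq2^\omega$ and $1\leq p<\infty$. The sphere $S$ of $L_p(\{0,1\}^\kappa)$ has threshold $s=\max(2^{1/p},2^{1-1/p})$.
\end{proposition}
\begin{proof}
The space has density $\kappa$, so $|S|\leq\kappa^\omega=2^\omega$. We may therefore take the map of Lemma \ref{hilbert} to have values in the sphere of $\ell_2(2^\omega)$. That sphere is $(\sqrt2+\varepsilon)$-small for all $\varepsilon>0$ by Proposition \ref{sequences}. Since $s^p=2\max(1,2^{p-2})$, taking preimages shows that $S$ is $r$-small for all $r>s$.

If $p\geq2$, the functions $t\mapsto(-1)^{t(\alpha)}$, $\alpha<\kappa$, are at mutual distance $2^{1-1/p}=s$. If $p<2$, disjoint blocks of $n$ coordinates give uncountably many independent events $A_\alpha$ of measure $\delta=2^{-n}$. The norm one functions $\delta^{-1/p}1_{A_\alpha}$ are at mutual distance $(2-2\delta)^{1/p}$, which tends to $s$ as $n\to\infty$.
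\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{The spheres of the spaces of Shelah and Wark}\label{sec-sw}

Regard the pairs of color $0$ under $c:[\omega_1]^2\to\{0,1\}$ as the edges of a graph. For $1\leq p<\infty$ and $x\in\R^{\omega_1}$ put
\[
\|x\|=\sup\Big\{\Big(\sum_{\alpha\in A}|x(\alpha)|^p\Big)^{1/p}: A\text{ is a finite clique}\Big\}.
\]
Let $\X_{c,p}$ be the completion of $c_{00}(\omega_1)$ in this norm. Shelah's spaces correspond to $p=1$, and Wark's Hilbert generated versions, treated in \cite{k}, to $p=2$.

\begin{proposition}\label{sw}
Assume {\sf MA} and $\omega_1<2^\omega$. The sphere of $\X_{c,p}$ has threshold $2^{1/p}$ or $1$.
\end{proposition}
\begin{proof}
Let $D$ consist of the finitely supported rational vectors of norm at most $1$. Its closure contains the sphere, and $D$ is $2^{1/p}$-small by Lemma \ref{signs}. Apply Lemma \ref{ma} to the graph.

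In case (a), $\|1_F\|=1$ for each $F$ in the family. For distinct members $F,F'$ some edge joins $F\setminus F'$ to $F'\setminus F$, so $\|1_F-1_{F'}\|\geq2^{1/p}$. By \eqref{closure} the threshold is $2^{1/p}$.

In case (b) we show that $D$ is $1$-small. As the $e_\alpha$ are $1$-separated, the threshold is then $1$. By Lemma \ref{signs} it suffices to find countably many $\psi\in\R^{\omega_1}$ with $\|\psi\|\leq1$ such that each $x\in D$ satisfies $|x|\leq\psi$ for one of them. Given $x$, choose $m$ so that every independent subset of $\supp x$ lies in some $I_n$ with $n<m$. Put
\[
\tau(\alpha)=\{n<m:\alpha\in I_n\},\qquad
\psi(\alpha)=\max\{|x(\beta)|:\tau(\beta)=\tau(\alpha)\}.
\]
Then $|x|\leq\psi$. Only countably many $\psi$ arise, since each is determined by $m$ and a rational-valued function on the subsets of $m$.

Let $A$ be a finite clique on which $\psi>0$. For $\alpha\in A$ choose $\alpha'\in\supp x$ attaining the maximum that defines $\psi(\alpha)$. For distinct $\alpha,\beta\in A$ the sets $\tau(\alpha')=\tau(\alpha)$ and $\tau(\beta')=\tau(\beta)$ are disjoint. By the choice of $m$, the points $\alpha',\beta'$ are then distinct and adjacent. Thus $\sum_{\alpha\in A}\psi(\alpha)^p=\sum_{\alpha\in A}|x(\alpha')|^p\leq1$.
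\end{proof}

\section{Banach spaces of the form $C_0(K)$}

Let $K$ be locally compact Hausdorff and let $S=S_{C_0(K)}$. By the Stone--Weierstrass theorem, the density of $S$ is at most the larger of $\omega$ and the weight of $K$.

\begin{lemma}\label{one}
If $S$ is nonseparable and $\frac32$-small, then it contains an uncountable $(1+)$-separated set.
\end{lemma}
\begin{proof}
We first show that $K$ is not $\sigma$-compact. Otherwise cover it by countably many open sets $V_m$ with compact closures. Write $S=\bigcup_nS_n$ with each $S_n$ of diameter at most $\frac32$, and put $U_n=\bigcup_{g\in S_n}\{g>\frac12\}$. Let $W$ be open and $t\in W\cap V_m$. Choose $f\in S$ with $f(t)=1$ and $f=-1$ on $\overline{V_m}\setminus W$. If $f\in S_n$, then $t\in U_n\cap V_m\subseteq W$. So the sets $U_n\cap V_m$ form a countable base, contrary to the nonseparability of $S$.

Take a maximal family of nonnegative members of $S$ whose pairwise products vanish. If it is uncountable, then $C_0(K)$ contains $c_0(\omega_1)$ isometrically and Proposition \ref{sequences} applies. Otherwise enumerate it as $(h_n)$. The function $h=\sum_n2^{-n}h_n$ takes values in $[0,1]$, and by maximality it is positive on a dense set.

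Recursively choose compactly supported continuous $g_\alpha:K\to[0,1]$, $\alpha<\omega_1$, such that $g_\alpha=1$ on an open neighborhood $W_\alpha$ of a point outside the closed supports of all earlier $g_\beta$. Put $f_\alpha=g_\alpha-(1-g_\alpha)h\in S$. For $\beta<\alpha$ the nonempty open set $W_\alpha\setminus\supp g_\beta$ contains a point $t$ with $h(t)>0$, and $f_\alpha(t)-f_\beta(t)=1+h(t)>1$.
\end{proof}

\begin{proposition}\label{C0}
Assume {\sf MA}. If $K$ has weight less than $2^\omega$, then $S$ is dichotomous.
\end{proposition}
\begin{proof}
A separable sphere is $r$-small for all $r>0$, so let $S$ be nonseparable. Fix a dense $D\subseteq S$ of size less than $2^\omega$. Given $0<\varepsilon<1$, join $f,g\in D$ if at some point one of them is at least $\varepsilon$ and the other is at most $-\varepsilon$. Independent sets have diameter at most $1+\varepsilon$. Apply Lemma \ref{ma}.

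Suppose that (a) holds for some $\varepsilon$. For $F$ in the family, the compact sets $\bigcup_{f\in F}\{f\geq\varepsilon\}$ and $\bigcup_{f\in F}\{f\leq-\varepsilon\}$ are disjoint and not both empty. Choose $h_F\in S$ equal to $1$ on the first and to $-1$ on the second. An edge between $F$ and $F'$ gives $\|h_F-h_{F'}\|=2$, so $S$ has threshold $2$.

Otherwise (b) holds for all $\varepsilon$, and $S$ is $r$-small for every $r>1$ by \eqref{closure}. Lemma \ref{one} settles all $r\leq1$.
\end{proof}

\section{Concluding remarks}

The covering in Proposition \ref{Lp} does not use the product structure. For any probability measure $\mu$, every subset of $S_{L_p(\mu)}$ of size at most $2^\omega$ is $r$-small for all $r>\max(2^{1/p},2^{1-1/p})$.

We have dealt only with the two dichotomy theorems of \cite{k}. Its negative results, including the hyperlateral examples and the failure of both alternatives at $r=2^{1/p}$ in $\ell_p(\kappa)$ for $1<p<\infty$, are neither used nor reproved here.

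\end{document}
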